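\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\WD}{\mathcal{W}(D_{n+1})}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dl}{\delta_L}
\newcommand{\dr}{\delta_R}
\newcommand{\kl}{\kappa_L}
\newcommand{\kr}{\kappa_R}
\newcommand{\kk}{\kappa_{LR}}
\newcommand{\ee}{\varepsilon}
\newcommand{\D}{\mathsf{d}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

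\title{Galois groups for the symplectic blob Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hamiltonian of the symplectic blob algebra $b_n$ is the sum of its
$n+1$ generators. We prove that its characteristic polynomial on each
simple module of the generic algebra has the full symmetric group as
Galois group. On tensor space the Hamiltonian is the open XXZ chain.
There we determine the group for every fixed anisotropy: with generic
boundary fields it is $\Sym_{2^n}$, except at the free fermion point,
where it is the Weyl group of type $D_{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Diagram algebras enter Statistical Mechanics as a means of finding
eigenvalues. A transfer matrix or Hamiltonian represents an element of
such an algebra, so its characteristic polynomial splits into factors
indexed by simple modules. For Potts models, vertex models and spin
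chains with two boundaries, the algebra is the symplectic blob algebra
$b_n$ of \cite{MGP}, a quotient of the two-boundary Temperley--Lieb
algebra \cite{DN}. Green, Martin and Parker gave a presentation for it
\cite{GMP}, and its blocks over $\C$ were found in \cite{KMP}.

This leaves the question of how much of the eigenvalue problem remains
once the representation theory is known. The factors might split
further. Since the models are integrable, one might also hope to reach
their roots through equations of lower degree, as one does for free
fermions. Both are questions about a Galois group.

The earlier results that we know are of three kinds. Galois groups have
been computed for short Heisenberg rings \cite{Mi,BM}, and Bellwood and
Munro \cite{BM} suggest from their data that the ground state energy
has a full symmetric group. Analytic continuation between eigenvalues
has been studied for the totally asymmetric exclusion process
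\cite{GP}. There are also non-degeneracy theorems. The whole Bethe
algebra of the Heisenberg ring has simple spectrum \cite{MTV}, and an
XXZ Hamiltonian has non-degenerate energy gaps when its couplings are
chosen independently all along the chain \cite{Hu}.

We determine the Galois group for open chains of every length $n\ge3$
with a homogeneous bulk. On each simple module of the generic algebra
$b_n$ it is the full symmetric group. Thus the algebra accounts for all
the factorisation of the characteristic polynomial, and no factor of
degree at least five can be solved by a tower of equations of lower
degree. For the open XXZ chain we can fix the anisotropy at any value,
including that of the isotropic Heisenberg chain. Away from the free
fermion point, analytic continuation in the boundary fields permutes
the $2^n$ energy levels in every possible way, and for almost all real
fields the levels satisfy no rational linear relation except the one
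given by the trace. We also find the groups for the chain with
longitudinal boundary fields and for the open asymmetric exclusion
process. The method needs boundary parameters, so it does not settle
the question of \cite{BM} about rings.

Section~\ref{s:alg} recalls the algebra and constructs the modules, and
Section~\ref{s:thm} states the theorems. Their proof takes up the
remaining sections.

We do not use the Bethe ansatz. The main observation is that a suitable
limit of large boundary fields is a free fermion model, whatever the
anisotropy. A special case of the limiting operator was diagonalised by
Bilstein and Wehefritz \cite{BW1}, whose fermionisation \cite{BW1,BW2}
we use; it is related to the nil Temperley--Lieb algebra of \cite{Gr}.
In the limit exponentially many pairs of levels collide at once. We
show that the interaction separates these collisions at first order,
which gives a single transposition. The first order term is found by a
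lattice version of Zamolodchikov's factorisation argument \cite{Za}.
The smaller modules need a second such calculation, together with the
Perron--Frobenius theorem.

\section{The symplectic blob algebra and its modules}\label{s:alg}

Throughout, $n\ge3$. Over a field containing non-zero parameters
$\delta,\dl,\dr,\kl,\kr,\kk$, the algebra $b_n$ has the following
presentation \cite[Theorem 3.4]{GMP}. The generators are
$E_0,\dots,E_n$, with $E_iE_j=E_jE_i$ for $|i-j|>1$, and
\begin{gather*}
E_i^2=\delta E_i,\qquad E_iE_jE_i=E_i
\qquad(0<i,j<n,\ |i-j|=1),\\
E_0^2=\dl E_0,\quad E_1E_0E_1=\kl E_1,\quad
E_n^2=\dr E_n,\quad E_{n-1}E_nE_{n-1}=\kr E_{n-1},\\
IJI=\kk I,\qquad JIJ=\kk J.
\end{gather*}
Here $I$ and $J$ are the products of the $E_i$ with $i$ odd and with
$i$ even, respectively.

\begin{defn}
The \emph{Hamiltonian} is the element $H=E_0+E_1+\cdots+E_n$.
\end{defn}

Coefficients in front of $E_0$ and $E_n$ would add nothing, since they
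can be absorbed into the parameters. Let $K$ be the field of rational
functions over $\C$ in the six parameters.

\begin{prop}[{\cite{MGP}; see also \cite{DN} and \cite[\S2]{KMP}}]
\label{p:cell}
The diagram algebra $b_n$ is cellular, with $2n$ cell modules defined
over the polynomial ring in the parameters. Over $K$ it is split
semisimple and these are its simple modules. Exactly one of them, $W$,
is not annihilated by $I$, and $\dim W=2^n$. \qed
\end{prop}

Write $P_W$ for the characteristic polynomial of $H$ on $W$. Its
coefficients are polynomials in the parameters. We need two models for
$W$. Up to normalisation both are due to de Gier and Nichols \cite{DN}.

Let $V=(\C^2)^{\otimes n}$. Each factor, or \emph{site}, has basis
$|0\rangle$ (empty) and $|1\rangle$ (occupied by a particle). Put
$\sigma^+=|1\rangle\langle0|$, $\sigma^-=|0\rangle\langle1|$,
$p=\sigma^+\sigma^-$ and $\nu=p-\frac12$; a subscript indicates the
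site. Let $V_j$ be the span of the states with $j$ particles.

\begin{defn}
The \emph{spin representation} on $V$ is given by
\begin{align*}
E_i&=\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+
 +q\,p_i(1-p_{i+1})+q^{-1}(1-p_i)p_{i+1} &&(0<i<n),\\
E_0&=l_0(1-p_1)+l_1p_1+u\sigma_1^++u'\sigma_1^- &&(l_0l_1=uu'),\\
E_n&=r_0(1-p_n)+r_1p_n+v\sigma_n^-+v'\sigma_n^+ &&(r_0r_1=vv').
\end{align*}
\end{defn}

The bulk relations are standard. Each $E_i$ has rank at most one on the
sites where it acts, so $I$ and $J$ have rank at most one on $V$. The
remaining relations follow, with
\begin{equation}\label{e:spinpar}
\begin{gathered}
\delta=q+q^{-1},\qquad \dl=l_0+l_1,\qquad \dr=r_0+r_1,\\
\kl=ql_1+q^{-1}l_0,\qquad \kr=qr_0+q^{-1}r_1,\\
\kk=\tr(IJ)=uv+u'v'+
\begin{cases} ql_1r_0+q^{-1}l_0r_1&\text{if $n$ is even},\\
l_0r_0+l_1r_1&\text{if $n$ is odd}.\end{cases}
\end{gathered}
\end{equation}
For the trace, note that each site is acted on by exactly two factors
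of $IJ$. Hence either all factors move a particle to the right, or all
move one to the left, or none moves a particle and the state is
alternating.

Next we identify a state with the path $(h_0=0,h_1,\dots,h_n)$ in which
$h_i-h_{i-1}$ is $1$ if site $i$ is occupied and $-1$ otherwise. For
parameters $q,y,z,c$ put
$$
w(h)=q^h-zq^{-h},\qquad \tilde w(h)=yq^h-z(1-y)q^{-h}+c,
$$
and $x_-(h)=\tilde w(h)/w(h)$, $x_+(h)=1-x_-(h)$.

\begin{defn}
For $0<i<n$ let $e_i$ annihilate the paths with $h_{i-1}\ne h_{i+1}$,
and otherwise act on $(h_{i-1},h_i,h_{i+1})$ by
$$
e_i|h,h',h\rangle=\frac{w(h')}{w(h)}
\bigl(|h,h+1,h\rangle+|h,h-1,h\rangle\bigr).
$$
Let $L=p_1$, and let $R$ act on $(h_{n-1},h_n)$ by
$$
R|h,h\pm1\rangle=x_\pm(h)\bigl(|h,h+1\rangle+|h,h-1\rangle\bigr).
$$
A \emph{path representation} has $E_i=e_i$ for $0<i<n$,
$E_0=\dl L'$ and $E_n=\dr R'$, where $L'\in\{L,1-L\}$ and
$R'\in\{R,1-R\}$. We call $(L',R')$ its \emph{type}.
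\end{defn}

Here $L$ and $R$ are idempotent. With $\rho=yq+(1-y)q^{-1}$ we have
$$
w(h+1)+w(h-1)=\delta w(h),\qquad
\tilde w(h+1)-\tilde w(h-1)+w(h-1)=\rho\, w(h).
$$
These give $e_i^2=\delta e_i$ and $e_{n-1}Re_{n-1}=\rho e_{n-1}$. The
commutation relations, $e_ie_{i\pm1}e_i=e_i$ and
$e_1Le_1=\frac{w(1)}{w(0)}e_1$ are immediate. So, according to the type,
\begin{equation}\label{e:pathpar}
\kl/\dl=w(1)/w(0)\ \text{ or }\ w(-1)/w(0),\qquad
\kr/\dr=\rho\ \text{ or }\ \delta-\rho .
\end{equation}
In each case $(\kl,\kr)$ and $(z,y)$ determine one another birationally
over $\C(q,\dl,\dr)$. The operator $I$ involves only paths with $h_i=0$
for all even $i$, and $J$ only paths on which $h_i$ has one prescribed
value for all odd $i$. Each factor has rank one on the height that it
changes, so $I$ and $J$ have rank at most one, and the last two
relations hold with $\kk=\tr(IJ)$. In type $(1-L,1-R)$ only the path
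$(0,-1,0,-1,\dots)$ contributes to this trace, and
\begin{equation}\label{e:pathkk}
\kk=\begin{cases}\dl\dr\,\tilde w(-1)/w(0)&\text{if $n$ is even},\\
\dl\dr\bigl(1-\tilde w(0)/w(0)\bigr)&\text{if $n$ is odd}.\end{cases}
\end{equation}

\begin{lem}\label{l:W}
In the spin representation, and in the path representation of type
$(1-L,1-R)$, the characteristic polynomial of $H$ is the corresponding
specialisation of $P_W$.
\end{lem}

\begin{proof}
Each family has an irreducible parameter space, on which the six
parameters of $b_n$ are algebraically independent by
\eqref{e:spinpar}--\eqref{e:pathkk}. By the presentation, the generic
member is a $b_n$-module over an extension of $K$. It has dimension
$2^n$ and $I\ne0$, so it is $W$ by Proposition~\ref{p:cell}. The
resulting identity of polynomials holds throughout the family.
\end{proof}

\begin{defn}
For $0\le m<n$, choose $c$ so that $\tilde w(2m-n+1)=0$, and put
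$M_m=V_0\oplus\cdots\oplus V_m$.
\end{defn}

With this choice $R$ annihilates the states that have $m$ particles and
site $n$ empty. Hence $M_m$ is stable under $L$, $R$ and the $e_i$.

\begin{lem}\label{l:list}
Both $I$ and $J$ vanish on $M_m$ in the following $2n-1$ cases:
\begin{enumerate}
\item[(i)] $n=2k$, and either $m\le k-2$, or $m=k-1$ and the type is not
$(1-L,1-R)$;
\item[(ii)] $n=2k+1$, and either $m\le k-1$, or $m=k$ and the type is
$(L,R)$.
\end{enumerate}
These give $b_n$-modules over $K(q)$ on which $H$ has pairwise distinct
characteristic polynomials.
\end{lem}

\begin{proof}
A state survives $e_i$ only if sites $i,i+1$ carry exactly one
particle. If $n=2k$, then $I$ requires $k$ particles and $J$ requires
$k-1$ particles on sites $2,\dots,n-1$. When $m=k-1$ the end sites are
then empty, so $L$ and $R$ annihilate the state. If $n=2k+1$, then $I$
requires $k$ particles away from site $n$ and $J$ requires $k$ away
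from site $1$, and we argue in the same way.

The last two relations now hold for any $\kk$, and we solve
\eqref{e:pathpar} for $y,z\in K(q)$. The dimension determines $m$. On
$M_m$ the trace of $e_i$ does not depend on the type, while
$$
\tr L=\tr R=\sum_{j<m}\tbinom{n-1}{j},\qquad
\tr(1-L)=\tr(1-R)=\sum_{j\le m}\tbinom{n-1}{j}.
$$
So $\tr H$ determines the type.
\end{proof}

\section{The Galois group of the Hamiltonian}\label{s:thm}

By the Galois group of an operator we mean that of its characteristic
polynomial, acting on the roots. Each statement about such a group
includes the assertion that the roots are distinct.

\begin{thm}\label{t:alg}
\begin{enumerate}
\item[(i)] On each simple $b_n$-module $M$ over $K$, the Galois group
of $H$ is $\Sym_{\dim M}$. The $2n$ characteristic polynomials are
distinct, so they are the irreducible factors of the minimal polynomial
of $H$, and $K[H]$ is a maximal commutative subalgebra of $b_n$.
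\item[(ii)] For every fixed non-zero $\delta\in\C$, the Galois group of
$H$ on $W$ over $\C(\dl,\dr,\kl,\kr,\kk)$ is $\Sym_{2^n}$.
\end{enumerate}
\end{thm}

We make no claim about the joint Galois group of different simple
modules.

The second theorem concerns three lattice models. Let
$T=\sum_{i=1}^{n-1}(\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+)$.
The XXZ chains with transverse and with longitudinal boundary fields are
\begin{align*}
X&=T+g\sum_{i=1}^{n-1}\nu_i\nu_{i+1}+\sum_{i=1}^nf_i\nu_i
 +u\sigma_1^++u'\sigma_1^-+v\sigma_n^-+v'\sigma_n^+,\\
Y&=T+g\sum_{i=1}^{n-1}p_ip_{i+1}+ap_1+bp_n .
\end{align*}
The anisotropy is $g/2$, so that $g=2$ is the Heisenberg chain. In the
\emph{open asymmetric exclusion process}, particles hop to an empty
neighbouring site at rate $q$ to the right and $q^{-1}$ to the left.
Site $1$ leaves the state $|k\rangle$ at rate $l_k$, and site $n$ does
so at rate $r_k$.

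\begin{thm}\label{t:chain}
\begin{enumerate}
\item[(i)] Fix any $g,f_1,\dots,f_n\in\C$. The Galois group of $X$ over
$\C(u,u',v,v')$ is $\Sym_{2^n}$ if $g\ne0$. If $g=0$ it is the Weyl
group $\WD$, acting on the weights of a half-spin representation.
\item[(ii)] The Galois group of $Y$ over $\C(g,a,b)$ is
$\prod_{m=0}^n\Sym_{\binom nm}$.
\item[(iii)] The characteristic polynomial of the generator of the open
asymmetric exclusion process is $x$ times a polynomial with Galois
group $\Sym_{2^n-1}$ over $\C(q,l_0,l_1,r_0,r_1)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:real}
Fix real $g\ne0$ and $f_1,\dots,f_n$, and take $u'=\bar u$ and
$v'=\bar v$, so that $X$ is Hermitian.
\begin{enumerate}
\item[(i)] For almost all $(u,v)\in\C^2$, every $\Q$-linear relation
among the $2^n$ eigenvalues of $X$ is a multiple of $\tr X=0$. In
particular the levels and the gaps between them are non-degenerate, and
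$\{e^{i\tau X}:\tau\in\R\}$ is dense in a maximal torus of $SU(2^n)$.
\item[(ii)] If $g$ and the $f_i$ are rational, then $X$ has Galois
group $\Sym_{2^n}$ over $\Q$ for a dense set of $(u,v)\in\Q(i)^2$.
\end{enumerate}
\end{cor}

\section{Preparatory facts on monodromy}

Let $P$ be a monic polynomial with non-zero discriminant whose
coefficients are regular functions on a smooth irreducible complex
variety. Its Galois group is the monodromy group of its roots over the
complement of the discriminant \cite{Ha}. We use three standard facts.
\begin{enumerate}
\item[(M1)] If a pullback of $P$ has non-zero discriminant, then its
monodromy group is a subgroup of that of $P$.
\item[(M2)] The general hyperplane section of an irreducible
non-degenerate complex projective curve of degree $d$ has monodromy
group $\Sym_d$ \cite[Chapter III, \S1]{ACGH}.
\item[(M3)] Transpositions forming the edges of a connected graph
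generate the symmetric group on its vertices. In particular, a normal
subgroup of $\Sym_d$ containing a transposition is $\Sym_d$.
\end{enumerate}

\begin{lem}\label{l:split}
Let $P$ be monic, with coefficients holomorphic near
$(\tau,\ee)=(0,0)$, and suppose that its roots at the origin have
multiplicity at most two. For each double root $r$, let
$\Delta_r(\tau,\ee)$ be the squared difference of the two roots near
$r$. Suppose that $\Delta_r$ has linear part $\gamma\tau+\gamma_r\ee$,
where $\gamma\ne0$, and that some $\gamma_{r_0}$ differs from every
other $\gamma_r$. Then for each small $\ee\ne0$ there is a loop in
$\tau$ whose monodromy is the transposition of the two roots near $r_0$.
\end{lem}

\begin{proof}
Near the origin $P$ splits into coprime holomorphic factors of degree
one or two, and the $\Delta_r$ are the discriminants of the quadratic
factors. For fixed small $\ee$, the function $\Delta_r$ has one small
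zero. It is simple and lies at $\tau=-\gamma_r\ee/\gamma+O(\ee^2)$. Take
a loop that encloses the zero of $\Delta_{r_0}$ and no other.
\end{proof}

\section{The operator $X$}

In this section $g$ and the $f_i$ are fixed, and we restrict to the family
\begin{equation}\label{e:sub}
u=1,\qquad u'=\alpha^2,\qquad v=t,\qquad v'=\beta^2/t .
\end{equation}
Replace $(\alpha,\beta,t)$ by $(\alpha/\ee,\beta/\ee,t/\ee^{n+1})$,
conjugate $X$ by $\ee^{-\sum_i ip_i}$ and multiply by $\ee$. The result is
$$
X_\ee=X_0+\ee\Bigl(g\sum_i\nu_i\nu_{i+1}+\sum_if_i\nu_i\Bigr)
+\ee^2\sum_i\sigma_i^+\sigma_{i+1}^-,
$$
where
$$
X_0=\sigma_1^++\alpha^2\sigma_1^-+\sum_{i=1}^{n-1}\sigma_{i+1}^+\sigma_i^-
+t\sigma_n^-+\beta^2t^{-1}\sigma_n^+ .
$$
So the Galois group $G$ of the family \eqref{e:sub} is that of $X_\ee$
over $\C(\alpha,\beta,t,\ee)$, and we may use loops at or near $\ee=0$.

Put $c_i=\sigma_i^-\prod_{j<i}(1-2p_j)$,
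$c_i^*=\sigma_i^+\prod_{j<i}(1-2p_j)$ and $Z=\prod_j(1-2p_j)$. On
$V\oplus V$ define
$$
\psi_i=\begin{pmatrix}0&c_i\\c_i&0\end{pmatrix},\quad
\psi_i^*=\begin{pmatrix}0&c_i^*\\c_i^*&0\end{pmatrix},\quad
\zeta=\begin{pmatrix}0&Z\\Z&0\end{pmatrix},\quad
\eta=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
The only non-zero anticommutators are $\{\psi_i,\psi_i^*\}=1$,
$\{\zeta,\zeta\}=2$ and $\{\eta,\eta\}=-2$. These operators span a
space $\UU$ of dimension $2n+2$ and generate its Clifford algebra,
which we identify with $\bigwedge\UU$ by antisymmetrisation. The first
summand $V$ is a half-spin module for the even part. On it
$\nu_i=\psi_i^*\wedge\psi_i$,
$\sigma_i^+\sigma_{i+1}^-=\psi_i^*\psi_{i+1}$ and
$\sigma_{i+1}^+\sigma_i^-=\psi_{i+1}^*\psi_i$, while
$$
\sigma_1^+=\eta\psi_1^*,\qquad \sigma_1^-=\eta\psi_1,\qquad
\sigma_n^-=\zeta\psi_n,\qquad \sigma_n^+=-\zeta\psi_n^* .
$$
Thus $X_0\in\bigwedge^2\UU=\mathfrak{so}(\UU)$, and $\D=\ad X_0$ is a
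derivation of $\bigwedge\UU$. Put
$$
\phi_1^*=\psi_1^*-\alpha^2\psi_1,\qquad
\phi_n=\psi_n+\beta^2t^{-2}\psi_n^*,
$$
and $\phi_i^*=\psi_i^*$, $\phi_i=\psi_i$ in all other cases. From
$[xy,z]=x\{y,z\}-\{x,z\}y$ we obtain, for $1\le i<n$,
\begin{equation}\label{e:d}
\begin{aligned}
\D\eta&=2\phi_1^*+4\alpha^2\phi_1,&\quad
\D\phi_i^*&=\phi_{i+1}^*,&\quad \D\phi_n^*&=t\zeta,\\
\D\zeta&=-2t\phi_n+4\beta^2t^{-1}\phi_n^*,&
\D\phi_{i+1}&=-\phi_i,& \D\phi_1&=\eta .
\end{aligned}
\end{equation}
The graph of this matrix has one cycle of length $2n+2$ and two of
length two. Its characteristic polynomial is therefore
$$
F(\lambda)=\lambda^{2n-2}(\lambda^2-4\alpha^2)(\lambda^2-4\beta^2)-\theta,
\qquad \theta=4(-1)^nt^2 .
$$
Suppose that the roots $\pm\lambda_1,\dots,\pm\lambda_{n+1}$ of $F$ are
distinct. Then $X_0=\sum_j\lambda_j\hat s_j$, where $\hat s_j$ is the
wedge product of dual eigenvectors for $\lambda_j$ and $-\lambda_j$.
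The $\hat s_j$ form a basis of $\ker\D$ in $\bigwedge^2\UU$. Their
joint eigenvalues on $V$ are the $s\in\{\pm\frac12\}^{n+1}$ whose
number of minus signs has a fixed parity, each occurring once. So $X_0$
has eigenvalues $\sum_js_j\lambda_j$.

\begin{lem}\label{l:pointX}
There is a point $(\alpha,\beta,t_*)$ at which $\lambda_1=\lambda_2=1$,
the numbers $1,\lambda_3,\dots,\lambda_{n+1}$ are linearly independent
over $\Q$, and no two of $\lambda_3,\dots,\lambda_{n+1}$ have real ratio.
\end{lem}

\begin{proof}
Write $x=\lambda^2$. Given $\theta$, choose $\alpha,\beta$ so that
$(x-4\alpha^2)(x-4\beta^2)=(1-x)^2+\theta(n-(n-1)x)$. Then
$$
F=(1-x)^2\bigl(x^{n-1}-\theta\,\Pi(x)\bigr),\qquad
\Pi(x)=1+2x+\cdots+(n-1)x^{n-2}.
$$
Let $\theta=\tau^{2n-2}$ be small and let $\omega=e^{\pi i/(n-1)}$. The
roots other than $\pm1$ are $\pm\Lambda(\omega^k\tau)$ for
$0\le k\le n-2$, where $\Lambda(\tau)$ is the odd power series with
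$\Lambda=\tau\,\Pi(\Lambda^2)^{1/(2n-2)}$. Now
$\Pi\equiv(1-x)^{-2}\bmod x^{n-1}$. By Lagrange inversion, the
coefficient of $\tau^{2j+1}$ in $\Lambda$ for $0\le j\le n-2$ is
$$
\frac1{2j+1}\,[x^j](1-x)^{-(2j+1)/(n-1)}>0 .
$$
The Vandermonde determinant of the $\omega^{2k}$ is non-zero, so the
functions $1$ and $\Lambda(\omega^k\tau)$ are linearly independent.
Their values are then independent over $\Q$ for all but countably many
$\tau$. For small $\tau$ the ratios in question are close to the
non-real numbers $\omega^{k-l}$.
\end{proof}

Since $\partial F/\partial t\ne0$, the function $(\lambda_1-\lambda_2)^2$
of $t$ has a simple zero at $t_*$.

\begin{lem}\label{l:weyl}
The Galois group of $X_0$ over $\C(\alpha,\beta,t)$ is $\WD$.
\end{lem}

\begin{proof}
At the point of Lemma~\ref{l:pointX}, the only coincidences among the
numbers $\sum s_j\lambda_j$ are those between the vectors
$s^\pm=(\pm\frac12,\mp\frac12,s')$, where $s'=(s_3,\dots,s_{n+1})$. So
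the eigenvalues of $X_0$ are distinct for nearby $t\ne t_*$. It remains
to show that the Galois group $\Gamma_0$ of $F$ is $\WD$. It is
contained in $\WD$ because $\prod\lambda_j=\pm2t$. A loop around $t_*$
shows that it contains the exchange $\pi$ of $\lambda_1$ and $\lambda_2$.

Let $\Gamma$ be the group of $F$ over
$\C(\alpha^2+\beta^2,\alpha^2\beta^2,\theta)$. As $\C(\alpha,\beta,t)$
is Galois over this field, $\Gamma_0$ is normal in $\Gamma$. By (M2)
for the curve $[x^{n+1}:x^n:x^{n-1}:1]$, the group $\Gamma$ induces
$\Sym_{n+1}$ on the $\lambda_j^2$. By (M3), so does $\Gamma_0$. A loop
around $\theta=0$ permutes $2n-2$ roots cyclically, and its $(n-1)$st
power changes exactly $n-1$ signs. A product of two conjugates of this
element changes two signs, so $\Gamma$ contains all even sign changes.
The commutator of $\pi$ with the sign change at $\{1,3\}$ is the sign
change at $\{1,2\}$, and lies in $\Gamma_0$. Hence $\Gamma_0=\WD$.
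\end{proof}

The next lemma computes the effect of the interaction. A dot denotes
$t\,\partial/\partial t$.

\begin{lem}\label{l:firstX}
Suppose that $F$ has distinct roots and $X_0$ has distinct eigenvalues.
There are numbers $\beta_j$, independent of $s$, such that the
eigenvalues of $X_\ee$ are
$$
\sum_js_j\lambda_j+\ee\Bigl(\sum_js_j\beta_j
-g\sum_{j\ne k}s_js_k\frac{\dot\lambda_j}{\lambda_k}\Bigr)+O(\ee^2).
$$
\end{lem}

\begin{proof}
We need the diagonal entries of the perturbation in an eigenbasis of
$X_0$. These vanish for commutators with $X_0$, so we may work modulo
the image of $\D$. In particular
$\sum f_i\nu_i\equiv\sum\beta_j\hat s_j$ for some $\beta_j$.

We have $\nu_i=\phi_i^*\wedge\phi_i$. Set $\nu_0=\nu_{n+1}=0$ and, for
$0<i<n$,
\begin{align*}
\bj_0&=\eta\wedge\phi_1^*,& \bj_i&=\phi_{i+1}^*\wedge\phi_i,&
\bj_n&=t\,\zeta\wedge\phi_n,\\
\bk_0&=\tfrac12\eta\wedge\phi_1,& \bk_i&=\phi_i^*\wedge\phi_{i+1},&
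\bk_n&=\tfrac1{2t}\phi_n^*\wedge\zeta .
\end{align*}
By \eqref{e:d}, $\D\nu_i=\bj_i-\bj_{i-1}$ for $1\le i\le n$, and
$$
\D\bk_i=\nu_{i+1}-\nu_i,\qquad \bj_i\wedge\bk_i=-\nu_i\wedge\nu_{i+1}
\qquad(0\le i\le n).
$$
Thus $Q=\sum_{i=0}^n\bk_i$ satisfies $\D Q=0$. Put
$N_i=\nu_1+\cdots+\nu_i$. Then
$\sum_{i=0}^nN_i\wedge(\nu_{i+1}-\nu_i)=-\sum_l\nu_l\wedge\nu_l=0$, so
$$
\D\sum_{i=0}^nN_i\wedge\bk_i=\sum_{i=0}^n(\bj_i-\bj_0)\wedge\bk_i
=-\sum_{i=1}^{n-1}\nu_i\nu_{i+1}-\bj_0\wedge Q .
$$
As $\bj_n-\bj_0=\D N_n$, it follows that
\begin{equation}\label{e:factor}
\sum_i\nu_i\nu_{i+1}\equiv-\bj_n\wedge Q .
\end{equation}

We identify the two factors. First, $\bj_n=\dot X_0$, so first order
perturbation theory on $\UU$ gives
$\bj_n\equiv\sum_j\dot\lambda_j\hat s_j$. Second, $[Q,\eta]=\phi_1$, so
$\D[Q,\eta]=\eta$. Since $\D$ is invertible on $\UU$, the smallest
$\D$-stable subspace containing $\eta$ contains $\phi_1=\D^{-1}\eta$.
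By \eqref{e:d} it is then all of $\UU$. As $\ad Q$ commutes with $\D$,
we conclude that $\ad Q=\D^{-1}$ on $\UU$, that is,
$Q=\sum_k\hat s_k/\lambda_k$.

Finally $\hat s_j\wedge\hat s_k=\hat s_j\hat s_k$ for $j\ne k$, and
$\hat s_j\wedge\hat s_j=0$. Substitution in \eqref{e:factor} gives the
formula.
\end{proof}

\begin{prop}\label{p:X}
The group $G$ contains $\WD$. If $g\ne0$, then $G=\Sym_{2^n}$.
\end{prop}

\begin{proof}
The first claim is Lemma~\ref{l:weyl} with (M1). For the second, fix
$\alpha,\beta$ as in Lemma~\ref{l:pointX} and work near
$(t,\ee)=(t_*,0)$. The multiple eigenvalues there are double, and come
from the pairs $s^\pm$. Let $\Delta_{s'}$ be the corresponding squared
difference. At $\ee=0$ it equals $\Delta=(\lambda_1-\lambda_2)^2$. By
Lemma~\ref{l:firstX}, for $t\ne t_*$,
$$
\frac{\partial\Delta_{s'}}{\partial\ee}\Big|_{\ee=0}
=2(\lambda_1-\lambda_2)(\beta_1-\beta_2)
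-g\dot\Delta\sum_{k\ge3}\frac{s_k}{\lambda_k}
+\frac{2g\Delta}{\lambda_1\lambda_2}\sum_{k\ge3}s_k\dot\lambda_k .
$$
The left side is holomorphic at $t_*$. The first term on the right is
independent of $s'$, and the last tends to zero. So the value at $t_*$
is a constant minus $g\dot\Delta(t_*)\sum_{k\ge3}s_k/\lambda_k$, where
$g\dot\Delta(t_*)\ne0$.

Let $\ell\colon\C\to\R$ be $\R$-linear and non-zero on each
$1/\lambda_k$, $k\ge3$. Then $\ell(\sum s_k/\lambda_k)$ has a unique
maximiser $s'$, in which $s_k$ has the sign of $\ell(1/\lambda_k)$. As
$\ell$ rotates these signs change one at a time, by
Lemma~\ref{l:pointX}. We may therefore choose $\ell$ so that $s'$ has
the parity that occurs in $V$.

Lemma~\ref{l:split} now shows that $G$ contains the transposition
$(s^+\,s^-)$. Its conjugates under $\WD$ exchange any two weights that
differ in exactly two places. These pairs form a connected graph, so
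(M3) applies.
\end{proof}

\section{The operator $Y$}

At $g=0$, the operator $Y$ on $V_m$ is the derivation of
$\bigwedge^mV_1$ induced by its action on $V_1$. Its eigenvalues are
the sums $\sum_{j\in S}\lambda_j$ with $|S|=m$, where
$\lambda_1,\dots,\lambda_n$ now denote the roots of
$$
\chi(x)=(x-A)U_{n-1}(x)+BU_{n-2}(x),\qquad A=a+b,\quad B=ab-1 .
$$
Here $U_0=1$, $U_1=x$ and $U_{k+1}=xU_k-U_{k-1}$.

\begin{lem}\label{l:pointY}
There is a point $(a,b)$ with $ab\ne1$ at which
$\lambda_1=\lambda_2=\xi$ and the following hold:
\begin{enumerate}
\item[(i)] $\xi,\lambda_3,\dots,\lambda_n$ are linearly independent
over $\Q$;
\item[(ii)] the numbers $d_l=\lambda_l/(\xi+\lambda_l)$,
$3\le l\le n$, are distinct, and no non-empty set of them has sum zero.
\end{enumerate}
\end{lem}

\begin{proof}
The roots $\mu_3,\dots,\mu_n$ of $U_{n-2}$ are real and simple. By
interlacing,
$$
\Phi(x)=\frac{U_{n-1}(x)}{U_{n-2}(x)}=x-\sum_l\frac{\rho_l}{x-\mu_l}
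\qquad\text{with all }\rho_l>0 .
$$
Take $A=\xi+\Phi(\xi)/\Phi'(\xi)$ and $B=\Phi(\xi)^2/\Phi'(\xi)$, so
that $\chi(\xi)=\chi'(\xi)=0$. As $\xi\to\infty$ we have
$A=2\xi+O(\xi^{-1})$ and $B=\xi^2+O(1)$. So $\chi/B\to U_{n-2}$, and
the other roots $\lambda_l$ tend to the $\mu_l$. From
$\Phi(\lambda_l)=B/(A-\lambda_l)=\xi/2+O(1)$ we get
$$
\lambda_l=\mu_l-\frac{2\rho_l}{\xi}+O(\xi^{-2}),\qquad
d_l=\frac{\mu_l}{\xi}-\frac{2\rho_l+\mu_l^2}{\xi^2}+O(\xi^{-3}).
$$
This proves (ii), and $B\ne0$, for all large $\xi$.

Regard $\xi,\lambda_3,\dots,\lambda_n$ as meromorphic functions on one
compact connected Riemann surface. Each $\lambda_l$ is non-constant, so
it has a pole. There a suitable multiple of $\chi$ tends to a non-zero
combination of $xU_{n-1}$, $U_{n-1}$ and $U_{n-2}$. Hence at most two
roots, counted with multiplicity, become infinite, and so the double
root $\xi$ stays finite. If two roots became infinite, the limit would
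be a multiple of $U_{n-2}$, which has no double root. Thus $\lambda_l$
is the only one of our functions with a pole at this point.

It follows that the functions are linearly independent over $\C$, and
(i) holds for all but countably many large $\xi$.
\end{proof}

For a root $\lambda$ of $\chi$, let $(\varphi_1,\dots,\varphi_n)$ be the
eigenvector in $V_1$ determined by
$$
\varphi_0=a,\quad\varphi_1=1,\quad
\varphi_{i-1}+\varphi_{i+1}=\lambda\varphi_i\ \ (1\le i\le n),\quad
\varphi_{n+1}=b\varphi_n .
$$
Then $\varphi_n\ne0$, and the Christoffel--Darboux formula gives
$N(\lambda):=\sum_{i=1}^n\varphi_i^2=\varphi_n\chi'(\lambda)$. The
number $C(\lambda)=\varphi_i^2-\varphi_{i-1}\varphi_{i+1}$ is
independent of $i$. If it is zero, then all the vectors
$(\varphi_i,\varphi_{i+1})$ are proportional. In that case so are
$(a,1)$ and $(1,b)$, and $ab=1$.

\begin{lem}\label{l:firstY}
Suppose that the subset sums of the $\lambda_j$ are distinct. Then the
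eigenvalues of $Y$ are
$$
\sum_{j\in S}\lambda_j
+g\sum_{\substack{j,k\in S\\ j\ne k}}
\frac{C(\lambda_j)}{N(\lambda_j)}\,\frac{\lambda_k}{\lambda_j+\lambda_k}
+O(g^2).
$$
\end{lem}

\begin{proof}
Let $\varphi,\psi$ be the eigenvectors for roots $\lambda\ne\mu$, and
put $Z_i=\varphi_i\psi_{i+1}-\varphi_{i+1}\psi_i$. The diagonal entry
of $\sum p_ip_{i+1}$ at the wedge product indexed by $S$ is the sum,
over unordered pairs $\{\lambda,\mu\}$ from $S$, of
$\sum_{i=1}^{n-1}Z_i^2/(N(\lambda)N(\mu))$. So it suffices to show that
\begin{equation}\label{e:wr}
(\lambda+\mu)\sum_{i=1}^{n-1}Z_i^2
=\mu\,C(\lambda)N(\mu)+\lambda\,C(\mu)N(\lambda).
\end{equation}
Put
$$
\Theta_i=\frac{(\lambda+\mu)(\varphi_i\psi_i+\varphi_{i+1}\psi_{i+1})
-\frac12(\lambda^2+\mu^2)(\varphi_i\psi_{i+1}+\varphi_{i+1}\psi_i)}
{\lambda-\mu}.
$$
Substituting $\varphi_{i+1}=\lambda\varphi_i-\varphi_{i-1}$ and
$\psi_{i+1}=\mu\psi_i-\psi_{i-1}$ and expanding gives
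$$
Z_i\Theta_i-Z_{i-1}\Theta_{i-1}
=\tfrac12(\lambda+\mu)(Z_i^2+Z_{i-1}^2)
-\mu\,C(\lambda)\psi_i^2-\lambda\,C(\mu)\varphi_i^2 .
$$
Since $Z_0=Z_n=0$, summing over $1\le i\le n$ proves \eqref{e:wr}.
\end{proof}

\begin{prop}\label{p:Y}
The monodromy group of $Y$ over $\{|g|<1\}\times\C^2$ is
$\prod_m\Sym_{\binom nm}$.
\end{prop}

\begin{proof}
Start at $g=0$ and the point of Lemma~\ref{l:pointY}, and vary $a$ and
$g$. The polynomial $-\partial\chi/\partial a$ is the characteristic
polynomial of the tridiagonal matrix with its first row and column
deleted. By the three-term recurrence it has no root in common with
$\chi$. So $(\lambda_1-\lambda_2)^2$ has a simple zero as a function of
$a$. By (M2) for the curve $[xU_{n-1}:U_{n-1}:U_{n-2}]$, the group of
$\chi$ over $\C(A,B)$ is $\Sym_n$. Its group over $\C(a,b)$ is a normal
subgroup containing a transposition, so it is also $\Sym_n$.

By Lemma~\ref{l:pointY}(i), the only coincidences among eigenvalues of
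$Y$ at our point are between $S\cup\{1\}$ and $S\cup\{2\}$, for
$S\subseteq\{3,\dots,n\}$. They disappear when $a$ moves. Let
$\Delta_S$ be the corresponding squared difference, which is
$(\lambda_1-\lambda_2)^2$ at $g=0$. Because
$N(\lambda)=\varphi_n\chi'(\lambda)$, the two ratios
$(\lambda_1-\lambda_2)/N(\lambda_j)$, $j=1,2$, tend to opposite non-zero
limits as we approach the point. Also $C(\xi)\ne0$. So
Lemma~\ref{l:firstY} gives, at the point,
$$
\frac{\partial\Delta_S}{\partial g}=\gamma'\sum_{l\in S}d_l,
\qquad\text{with $\gamma'\ne0$ independent of $S$}.
$$

Choose an $\R$-linear map $\ell\colon\C\to\R$ that vanishes on no
difference $d_k-d_l$ with $k\ne l$, and on no non-empty subset sum of
the $d_l$. Among the sets of each size, $\ell(\sum_{l\in S}d_l)$ has a
unique maximiser. These maximisers are nested, so the maxima for
different sizes are different.

For non-empty $\mathcal M\subseteq\{1,\dots,n-1\}$, let $G_{\mathcal M}$
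be the monodromy group on $\bigoplus_{m\in\mathcal M}V_m$. There is a
unique maximiser $S$ subject to $|S|+1\in\mathcal M$. By
Lemma~\ref{l:split}, $G_{\mathcal M}$ contains the transposition of
$S\cup\{1\}$ and $S\cup\{2\}$.

If $\mathcal M=\{m\}$, the $\Sym_n$-conjugates of this transposition
join all pairs of $m$-sets with $m-1$ common elements. Hence
$G_{\{m\}}=\Sym_{\binom nm}$. In general put $m=|S|+1$. The kernel of
$G_{\mathcal M}\to G_{\mathcal M\setminus\{m\}}$ is a normal subgroup
of $G_{\{m\}}$ containing a transposition, so it is all of $G_{\{m\}}$.
Induction on $|\mathcal M|$ finishes the proof, as $V_0$ and $V_n$ are
one-dimensional.
\end{proof}

\section{The modules $M_m$}

Let $H_m$ be the operator $\sum_{i=1}^{n-1}e_i+aL+bR$ on $M_m$. In each
of the four types $H$ acts as $H_m$ plus a scalar, with $a=\pm\dl$ and
$b=\pm\dr$. In this section we set $y=0$, so that
$$
x_-(h)=\frac{-z\,(q^{-h}-q^{n-1-2m})}{q^h-zq^{-h}} .
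$$
Let $G$ be the monodromy group of $H_m$ in the variables $q,z,a,b$.

At $z=0$ the operator $H_m$ is block triangular with respect to the
$V_j$. After conjugation by $q^{-\sum_i ip_i}$, the $e_i$ become the
bulk generators of the spin representation. The block on $V_j$ is then
$\delta j+Y$, where $Y$ has parameters $(-\delta,a-q^{-1},b-q)$. The
eigenvalues are generically distinct on $z=0$, as we have seen at
$\delta=0$. Take a base point on $z=0$, and let $\Omega_j$ be the set
of eigenvalues from $V_j$. The equation $\delta=q+q^{-1}$ has a
holomorphic solution $q$ on $|\delta|<1$, so Proposition~\ref{p:Y} gives
\begin{equation}\label{e:young}
G\supseteq\Sym(\Omega_0)\times\cdots\times\Sym(\Omega_m).
\end{equation}
It remains to connect the sets $\Omega_j$.

\begin{lem}\label{l:PF}
Fix real $q>1$, and $0\le i<m$. There are points $P=(q,0,a,b)$ with
$a,b$ arbitrarily small such that some loop in any small ball about $P$
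carries an element of $\Omega_i$ to an element of $\Omega_{i+1}$.
\end{lem}

\begin{proof}
Conjugate by $(-1)^{\sum_k(n-k)p_k}$. This changes the sign of the
off-diagonal entries of the $e_k$ and fixes $L$ and $R$. For real $a$,
$b<0$ and $z\le0$, the off-diagonal entries of $H_m$ are then
non-positive. If $z<0$, then $0<x_-(h)<1$ for $h<2m-n+1$, and the
matrix is irreducible. By the Perron--Frobenius theorem its eigenvalue
of least real part is real and simple.

At $z=0$ each diagonal block is irreducible and has real spectrum. Let
$\omega_j(a,b)$ be its least eigenvalue, which is simple in the block.
At $a=b=0$ the block has the left null vector $(1,\dots,1)$ and the
right null vector with entries $q^{2\sum_kkp_k}$. Both are positive, so
$\omega_j(0,0)=0$. For these weights the $q$-binomial theorem shows
that sites $1$ and $n$ are occupied with probabilities
$(q^{2j}-1)/(q^{2n}-1)$ and $(1-q^{-2j})/(1-q^{-2n})$. With
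$a=\ee(q^{2n}-1)$ and $b=-\ee\theta(1-q^{-2n})$ we therefore have
$$
\omega_j=\ee\,(q^{2j}+\theta q^{-2j}-1-\theta)+O(\ee^2).
$$
At $\theta=q^{4i+2}$ the bracket is least exactly for $j=i$ and
$j=i+1$, and these two values cross transversally as $\theta$ varies.
By the implicit function theorem, for each small $\ee>0$ there is a
real point $P$ on $z=0$, with $b<0$, at which $\omega_i-\omega_{i+1}$
changes sign and $\omega_i=\omega_{i+1}$ lies below all the other
eigenvalues.

Let $f$ be the difference of the two eigenvalues near this value, on a
small complex ball about $P$. Suppose that no loop in the ball
exchanges them. Then $f$ is single-valued and bounded off the
discriminant, so it is holomorphic on the ball. At real points with
$z<0$, one of the two eigenvalues is real and simple, and hence so is
the other. Thus $f$ is real and non-zero on this convex set, and has
constant sign there. By continuity $f$ cannot take both signs at real
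points with $z=0$. But on $z=0$ we have $f=\pm(\omega_i-\omega_{i+1})$
with a fixed sign, since both sides are holomorphic. This is a
contradiction.
\end{proof}

\begin{prop}\label{p:M}
For $0\le m<n$, the Galois group of $H_m$ over $\C(q,y,z,a,b)$ is the
full symmetric group.
\end{prop}

\begin{proof}
By (M1) it suffices to treat $G$. Call two eigenvalues equivalent if
they are equal or their transposition lies in $G$. This is a
$G$-invariant equivalence relation, and by \eqref{e:young} each class
is a union of sets $\Omega_j$. Suppose that there is more than one
class. Let $\mathcal B$ be the class containing $\Omega_0$. Choose $i$
with $\Omega_i\subseteq\mathcal B$ and $\Omega_{i+1}$ in another class
$\mathcal B'$.

The loop of Lemma~\ref{l:PF} carries $\mathcal B$ onto $\mathcal B'$.
It lies in a small ball, so it permutes only eigenvalues that coincide
at $P$. Hence $\mathcal B$ and $\mathcal B'$ have the same multiset of
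values at $P$. Letting $a,b\to0$, we find that $\sum e_k$ at $z=0$ has
the same spectrum on the two spaces
\begin{equation}\label{e:two}
\bigoplus_{\Omega_j\subseteq\mathcal B}V_j\qquad\text{and}\qquad
\bigoplus_{\Omega_j\subseteq\mathcal B'}V_j
\end{equation}
for every real $q>1$.

Its spectra on $V_j$ and $V_{n-j}$ agree, as one sees by reflecting the
chain and exchanging particles with holes. As $q\to\infty$, the
operator $q^{-1}\sum e_k$ in the spin basis tends to the diagonal
matrix $\sum p_k(1-p_{k+1})$, whose largest entry on $V_j$ is
$\min(j,n-j)$. So for large $q$ the greatest eigenvalue on $V_j$
increases strictly with $\min(j,n-j)$. By descending induction on $r$,
the two spaces \eqref{e:two} have equally many summands with
$\min(j,n-j)=r$. This fails for $r=0$, because $V_0$ occurs in the
first space and $V_n$ in neither. So there is only one class.
\end{proof}

\section{Proof of the theorems}

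\begin{proof}[Proof of Theorem~\ref{t:alg}]
For each type, \eqref{e:pathpar} identifies $K(q)$ with
$\C(q,y,z,a,b,\kk)$. By Proposition~\ref{p:M}, $H$ has the full
symmetric group over $K(q)$ on each module of Lemma~\ref{l:list}. These
$2n-1$ modules are therefore simple. They are pairwise non-isomorphic
and annihilated by $I$, so by Proposition~\ref{p:cell} they are the
cell modules other than $W$. The Galois group over $K$ contains that
over $K(q)$.

For $W$, fix $\delta\ne0$ and choose $q$ with $q+q^{-1}=\delta$. Take
the spin representation with \eqref{e:sub}, $l_0=l_1=\alpha$ and
$r_0=r_1=\beta$. Then $H$ is a scalar plus $X$, with $g=-\delta$,
$f_1=-f_n=\frac12(q-q^{-1})$ and the other $f_i$ zero. Part (ii) follows
from Lemma~\ref{l:W}, Proposition~\ref{p:X} and (M1). Another use of
(M1) gives the group of $W$ over $K$.

The $2n$ polynomials are distinct by Lemma~\ref{l:list} and their
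degrees. Thus $H$ has distinct eigenvalues on the direct sum of the
simple modules, and its centraliser in $b_n$ is $K[H]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chain}]
For $g\ne0$, part (i) is Proposition~\ref{p:X} with (M1). For $g=0$ the
same results show that the group contains $\WD$. In this case
$X\in\bigwedge^2\UU$, so its eigenvalues are the $\sum s_j\lambda_j$,
where $\pm\lambda_j$ are the eigenvalues of $\ad X$ on $\UU$. The
product $\prod\lambda_j$ is a constant multiple of a Pfaffian, and lies
in the ground field. So the group is no larger than $\WD$.

Part (ii) follows from Proposition~\ref{p:Y}, since $Y$ preserves each
$V_m$.

For (iii), conjugate the negative of the generator by
$(-q)^{-\sum_i ip_i}$. We obtain $H$ in the spin representation, with
$uv=(-q)^{n-1}l_0r_1$ and $u'v'=(-q)^{1-n}l_1r_0$. Now take the path
representation of type $(1-L,1-R)$ with
$$
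\dl=l_0+l_1,\qquad \dr=r_0+r_1,\qquad z=-l_1/l_0,\qquad y=r_1/\dr,
$$
and with $c$ chosen as for $M_{n-1}$. Then
$$
l_0w(h)=l_0q^h+l_1q^{-h},\qquad
l_0\dr\tilde w(h)=l_0r_1(q^h-q^{n-1})+l_1r_0(q^{-h}-q^{1-n}).
$$
So \eqref{e:pathpar} and \eqref{e:pathkk} give the same parameters as
\eqref{e:spinpar}. By Lemma~\ref{l:W} the two characteristic
polynomials agree. The change of variables is birational, so the factor
coming from $M_{n-1}$ has group $\Sym_{2^n-1}$ by
Proposition~\ref{p:M}. The remaining linear factor is $x$, since zero
is an eigenvalue of the generator.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:real}]
Let $k=\Q(g,f_1,\dots,f_n)$. The coefficients of the characteristic
polynomial of $X$ are polynomials over $k$ in the real and imaginary
parts of $u$ and $v$. By Theorem~\ref{t:chain}(i), its group over the
field of rational functions over $k$ in these four variables is
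$\Sym_{2^n}$. Hilbert's irreducibility theorem gives (ii).

For almost all $(u,v)$ the four real numbers are algebraically
independent over $k$. The rational relations among the eigenvalues then
form an $\Sym_{2^n}$-submodule of $\Q^{2^n}$. It contains $(1,\dots,1)$
and is proper, so it is the line spanned by that vector. The statement
about tori follows from Kronecker's theorem.
\end{proof}

\begin{rem}
Theorem~\ref{t:alg} carries over to transfer matrices. Let
$\mathcal T(x)\in b_n[x]$ have the form $1+xH+O(x^2)$, with
coefficients polynomial in the parameters. An example is the layer
transfer matrix
$\prod_{i\text{ even}}(1+xE_i)\prod_{i\text{ odd}}(1+xE_i)$. Then
$(\mathcal T(x)-1)/x$ specialises to $H$ at $x=0$. By (M1),
$\mathcal T(x)$ has the full symmetric group over $K(x)$ on every
simple module.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris,
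\emph{Geometry of algebraic curves}, vol.~I, Springer, 1985.

\bibitem{BM} O. R. Bellwood and W. J. Munro,
\emph{Algebraic structure of finite-size Bethe solutions in the
Heisenberg chain}, arXiv:2605.05589.

\bibitem{BW1} U. Bilstein and B. Wehefritz,
\emph{Spectra of non-hermitian quantum spin chains describing boundary
induced phase transitions}, arXiv:cond-mat/9611163.

\bibitem{BW2} U. Bilstein and B. Wehefritz,
\emph{The XX-model with boundaries. Part I: Diagonalization of the
finite chain}, arXiv:cond-mat/9807166.

\bibitem{DN} J. de Gier and A. Nichols,
\emph{The two-boundary Temperley--Lieb algebra},
J. Algebra \textbf{321} (2009), 1132--1167.

\bibitem{GP} U. Godreau and S. Prolhac,
\emph{Spectral gaps of open TASEP in the maximal current phase},
arXiv:2005.04461.

\bibitem{Gr} R. M. Green,
\emph{The nil Temperley--Lieb algebra of type affine $C$},
arXiv:1703.02609.

\bibitem{GMP} R. M. Green, P. P. Martin and A. E. Parker,
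\emph{A presentation for the symplectic blob algebra}, arXiv:1808.04206.

\bibitem{Ha} J. Harris, \emph{Galois groups of enumerative problems},
Duke Math. J. \textbf{46} (1979), 685--724.

\bibitem{Hu} Y. Huang, \emph{Extensive entropy from unitary evolution},
arXiv:2104.02053.

\bibitem{KMP} O. H. King, P. P. Martin and A. E. Parker,
\emph{Blocks for the symplectic blob algebra over the complex field},
arXiv:1611.06968.

\bibitem{MGP} P. P. Martin, R. M. Green and A. E. Parker,
\emph{Towers of recollement and bases for diagram algebras: planar
diagrams and a little beyond}, J. Algebra \textbf{316} (2007), 392--452.

\bibitem{Mi} J. Milewski, G. Banaszak, T. Lulek, M. {\L}abuz and
R. Stagraczy\'nski, \emph{Galois actions on the eigenproblem of the
Heisenberg heptagon}, arXiv:1406.5330.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko,
\emph{Bethe algebra of homogeneous XXX Heisenberg model has simple
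spectrum}, arXiv:0706.0688.

\bibitem{Za} A. B. Zamolodchikov,
\emph{Expectation value of composite field $T\bar T$ in two-dimensional
quantum field theory}, arXiv:hep-th/0401146.

\end{thebibliography}

\end{document}
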